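\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{notation}[Lem]{Notation}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A Sacks Real from a Generic Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kellner and Shelah that a Sacks
  real can appear in the limit of an $\omega$-iteration of proper forcings,
  none of which adds a real.
\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem says that some property passes from the iterands of a
forcing iteration to its limit. For countable support iterations the basic
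example is properness. Among proper forcings, $\omega^\omega$-bounding and the
Sacks property are preserved too \cite{Sh}.

The property NNR, of adding no new reals, is not preserved: Jensen found an
iteration of NNR forcings with a new real in the limit (see \cite{DJ}, and
\cite[V]{Sh} for further discussion). The preservation theorems leave little
room for such a real, and Eisworth asked whether it can be a Sacks real.
Kellner and Shelah \cite{KS} showed that it can:

\begin{MainThm}[Kellner--Shelah]\label{thm:main}
  Let $S$ be Sacks forcing. There is a countable support iteration of length
  $\omega$, all of whose iterands are forced to be proper and NNR, whose limit
  $P_\omega$ adds a Sacks real. In fact $P_\omega$ is equivalent to a
  composition $S\ast P'$ in which $P'$ is forced to be NNR.
\end{MainThm}

We give a simpler proof of the whole theorem. As in \cite{KS}, we work in ZFC,
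the quotient $P'$ does not even add $\omega$-sequences of ordinals, and
properness of $P'$ is not asserted.

Our iteration is the following. First add a generic coloring $c$ of the
countable sequences of reals, with reals as colors. Then add generic
$\omega_1$-sequences of reals $\eta_0,\eta_1,\dots$, one at a time, subject to
\[
  c(\eta_{n+1}\res\alpha)=\eta_n(\alpha)\qquad(0<\alpha<\omega_1).
\]
The Sacks real is $(\eta_n(0))_{n<\omega}$.

The general plan is taken from \cite{KS}, which contains the only earlier proof
we know: a $\sigma$-closed forcing chooses a coding, each generic sequence codes
the preceding one, and the bottom row is controlled by building on top of a
given condition. Recovering a matrix from its bottom row by such a recursion is
an older idea, familiar from the work of Devlin and Shelah on the weak diamond
\cite{DS}.

The simplification comes from the coding. Kellner and Shelah code along
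ladders. They represent both Sacks forcing and a dense part of the limit by
matrices of Boolean terms, and compare the two orders by means of special
conditions of height $\omega\cdot\omega+\omega$. We replace the ladders by a
Bernstein-type property: $c$ takes every value on every uncountable set from the
ground model. So a coding requirement can be met whenever there is an
uncountable old set of candidates. This makes the iterands proper, by the Cantor
tree argument of Hart and Kunen \cite[Lemma~5.5]{HK}. It also lets us do without
any description of a dense part of the limit. We only need one fusion of the
usual kind (Lemma~\ref{lem:tree}), followed by $\omega$ further levels that are
given by a formula (Lemma~\ref{lem:steer}). The proof uses nothing beyond the
basic theory of iterated forcing; in particular it uses no preservation theorem.

\section{Sacks conditions as perfect sets}

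We first record a standard fact. The space $X=\mathcal P(\omega)^\omega$, which
we identify with $2^{\omega\times\omega}$, is a Cantor space. So we can take $S$
to consist of the nonempty perfect subsets of $X$, ordered by inclusion. Closed
sets and continuous functions are reinterpreted in extensions as usual.

\begin{Lem}\label{lem:sacks}
  Let $P$ be a forcing and $s$ a $P$-name for a point of $X$. Assume that for
  every $p\in P$ and every dense $E\subseteq S$ there are $q\leq p$ and $K\in E$
  such that $q\Vdash s\in K$. Then $s$ is forced to be a Sacks real over $V$,
  and $P$ is equivalent to some $S\ast P'$ with intermediate extension $V[s]$.
\end{Lem}

\begin{proof}
  The set $H=\{K\in S:s\in K\}$ is upward closed and meets every dense set in
  $V$. Let $K_0,K_1\in H$. The perfect sets that are contained in, or disjoint
  from, the closed set $K_0\cap K_1$ are dense. So one of them is in $H$, and it
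  must be of the first kind. Hence $H$ is a generic filter, and $V[H]=V[s]$.

  Let $B=\ro(S)$. The name for $H$ induces a complete homomorphism
  $B\to\ro(P)$. Dividing by its kernel, we get a complete embedding of
  $B\res b$ into $\ro(P)$ for some $b\neq0$. It remains to see that
  $B\res b\cong B$. Each perfect set contains $\mathfrak c$ disjoint perfect
  sets, and $S$ has size $\mathfrak c$. So below $b$ there is a maximal
  antichain of exactly $\mathfrak c$ perfect sets. Each of them is homeomorphic
  to $X$, so $B\res b\cong B^{\mathfrak c}$. For the same reason
  $B\cong B^{\mathfrak c}$.
\end{proof}

\section{The NNR iteration}

Let $A=\mathcal P(\omega)$ and $W=A^{<\omega_1}$, both computed in $V$. We write
$|t|$ for the length of a sequence $t$.

\begin{Def}
  The forcing $C$ consists of the countable partial functions from $W$ to $A$,
  ordered by extension. Its generic function is called $c:W\to A$.
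\end{Def}

Clearly $C$ is $\sigma$-closed.

\begin{Lem}\label{lem:color}
  If $U\in V$ is an uncountable subset of $W$, then $c$ takes every value in $A$
  at least twice on $U$.
\end{Lem}

\begin{proof}
  Every condition leaves two elements of $U$ uncolored.
\end{proof}

\begin{Def}
  Set $P_0=C$ and $P_{n+1}=P_n\ast Q_n$, where $Q_0=W$,
  \[
    Q_{n+1}=\{t\in W:\ c(t\res\alpha)=\eta_n(\alpha)
       \text{ whenever }0<\alpha\leq|t|\},
  \]
  each $Q_n$ is ordered by extension, and $\eta_n$ is the union of the
  $Q_n$-generic filter.
\end{Def}

Part (iii) of the next lemma shows, inductively, that this makes sense.

\begin{Lem}\label{lem:proper}
  $P_n$ forces:
  \begin{enumerate}
    \item[(i)] Every $t\in Q_n$ has at least two immediate successors in $Q_n$.
    \item[(ii)] $Q_n$ is proper and adds no $\omega$-sequences of ordinals.
    \item[(iii)] $\eta_n$ has length $\omega_1$.
  \end{enumerate}
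\end{Lem}

\begin{proof}
  This is clear for the $\sigma$-closed forcing $Q_0$. Let $n>0$ and work in a
  $P_n$-extension. By induction, every countable sequence of elements of $V$
  belongs to $V$.

  (i) Apply Lemma~\ref{lem:color} to $\{t\cat\langle a\rangle:a\in A\}$ and the
  color $\eta_{n-1}(|t|+1)$.

  (ii) Let $\chi$ be large, let $N\prec H(\chi)$ be countable with $Q_n\in N$,
  and let $t\in Q_n\cap N$. List the dense subsets of $Q_n$ that lie in $N$ as
  $(D_k)_{k<\omega}$. By (i) we can choose $v_\sigma\in D_{|\sigma|}\cap N$ for
  $\sigma\in2^{<\omega}$ such that $v_\emptyset\supseteq t$ and such that
  $v_{\sigma\cat0}$, $v_{\sigma\cat1}$ are incomparable extensions of
  $v_\sigma$. This family belongs to $V$. The sequences
  $v_x=\bigcup_k v_{x\res k}$, for $x\in2^\omega$, are distinct, and their
  lengths are limit ordinals $\leq N\cap\omega_1$. So for some $\gamma$, those of
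  length $\gamma$ form an uncountable set in $V$. By Lemma~\ref{lem:color}, one
  of them has color $\eta_{n-1}(\gamma)$. Its proper initial segments are in
  $Q_n$, so it is in $Q_n$ itself. It extends $t$ and an element of each
  $D_k\cap N$, which proves both claims.

  (iii) By (i), $\eta_n$ is a new sequence. By (ii), it cannot have countable
  length.
\end{proof}

\begin{notation}
  The iteration for Theorem~\ref{thm:main} is $C,Q_0,Q_1,\dots$. Its countable
  support limit $P_\omega$ consists of all $p=(d,p(0),p(1),\dots)$ such that
  $d\in C$ and each $p\res n=(d,p(0),\dots,p(n-1))$ forces in $P_n$ that
  $p(n)\in Q_n$. We have $q\leq p$ if the first entry of $q$ extends that of $p$
  and $q\res n\Vdash p(n)\subseteq q(n)$ for all $n$. The generic filters for
  $P_\omega$ and $P_n$ are called $G$ and $G_n$.
\end{notation}

\section{A tree of conditions}

\begin{Def}
  Let $d\in C$ and $t,t'\in W$. We say that $t'$ \emph{follows $t$ under $d$} if
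  $|t'|<|t|$ and $d(t'\res\alpha)$ is defined and equal to $t(\alpha)$ whenever
  $0<\alpha\leq|t'|$. A sequence $(d,t_0,\dots,t_{n-1})\in C\times W^n$ is
  \emph{plain} if $t_{i+1}$ follows $t_i$ under $d$ for all $i<n-1$.
\end{Def}

Using standard names, we regard such a plain sequence as a condition in $P_n$.
It belongs to $G_n$ iff $d\subseteq c$ and $t_i\subseteq\eta_i$ for all $i<n$.
Among plain conditions, the order is entrywise extension.

\begin{Lem}\label{lem:plain}
  For $r\in P_n$ and $\beta<\omega_1$ there is a plain
  $(d,t_0,\dots,t_{n-1})\leq r$ such that $|t_i|>\beta$ for all $i<n$.
\end{Lem}

\begin{proof}
  The case $n=0$ is trivial. Let $r\in P_{n+1}$. By Lemma~\ref{lem:proper}(iii)
  there are $r'\leq r\res n$ and $t_n\in W$ such that $|t_n|>\beta$ and
  $r'\Vdash r(n)\subseteq t_n\in Q_n$. By induction we may assume that
  $r'=(d,t_0,\dots,t_{n-1})$ is plain and that $|t_i|>|t_n|$ for $i<n$. Extend
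  $d$ so that it colors all initial segments of $t_n$. Since $r'$ forces
  $t_n\in Q_n$, the sequence $(d,t_0,\dots,t_n)$ is plain.
\end{proof}

We now fit countably many plain conditions into a binary tree.

\begin{Lem}\label{lem:tree}
  Let $p\in P_\omega$, and let $D_n\subseteq P_\omega$ be open dense for
  $n<\omega$. Then there are a countable limit ordinal $\delta$, a condition
  $d\in C$, and $t_\sigma\in A^\delta$ and $p_\sigma\in D_{|\sigma|}$ for
  $\sigma\in2^{<\omega}$, such that:
  \begin{enumerate}
    \item[(a)] The $t_\sigma$ are pairwise distinct, and
      $\dom(d)\subseteq A^{<\delta}$.
    \item[(b)] $d(t_{\sigma\cat i}\res\alpha)=t_\sigma(\alpha)$ for $i<2$ and
      $0<\alpha<\delta$.
    \item[(c)] $p_{\sigma\cat i}\leq p_\sigma\leq p$ for $i<2$.
    \item[(d)] If $|\sigma|=n$, then $p_\sigma\res(n+1)$ is plain, and its
      entries are contained in $d,t_{\sigma\res0},\dots,t_{\sigma\res n}$,
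      respectively.
  \end{enumerate}
\end{Lem}

\begin{proof}
  We build $d$ and the $t_\sigma$ by increasing approximations, starting with
  $d=\emptyset$. At any moment, $t_\sigma$ has a current value for the $\sigma$
  in some finite subtree of $2^{<\omega}$, and for each of these $\sigma$
  \[
    r_\sigma=(d,t_{\sigma\res0},t_{\sigma\res1},\dots,t_\sigma)
  \]
  is plain. We are free to replace one $r_\sigma$ by a stronger plain condition,
  updating $d$ and the $t_\rho$ with $\rho\subseteq\sigma$ accordingly. All the
  other $r_{\sigma'}$ remain plain, because ``$t'$ follows $t$ under $d$'' stays
  true when $t$ and $d$ are extended. There are $\omega$ rounds, and round $n$
  has three steps.

  \emph{Step 1: A new level.} Treat the $\sigma\in2^n$ one after the other. If
  $n=0$, let $p'=p$. Otherwise let $\rho=\sigma\res(n-1)$, and obtain $p'$ from
  $p_\rho$ by replacing $p_\rho\res n$ with the current $r_\rho$, which is at
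  least as strong. By Lemma~\ref{lem:plain} there is a $p_\sigma\leq p'$ in
  $D_n$ such that $p_\sigma\res(n+1)$ is plain. Make $p_\sigma\res(n+1)$ the
  current $r_\sigma$. The condition $p_\sigma$ will not be changed again.

  \emph{Step 2: Separating.} Treat each pair $\rho\neq\sigma$ with
  $|\rho|\leq|\sigma|\leq n$. First strengthen $r_\rho$ to get
  $|t_\rho|>|t_\sigma|$; this does not change $t_\sigma$. By
  Lemma~\ref{lem:proper}(i), the last entry of $r_\sigma$ can now be replaced by
  a name for an immediate successor of $t_\sigma$ in $Q_{|\sigma|}$ that is
  incomparable with $t_\rho$. Let the new $r_\sigma$ be a plain condition below
  the result. From now on $t_\rho$ and $t_\sigma$ are incomparable.

  \emph{Step 3: Lengthening.} Pick $\delta_n<\omega_1$ above the lengths of all
  current $t_\sigma$ and of all elements of $\dom(d)$. For each $\sigma$ with
  $|\sigma|\leq n$, strengthen $r_\sigma$ to get $|t_\sigma|>\delta_n$.

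  Finally take the unions of the approximations, and set
  $\delta=\sup_n\delta_n$. By Step~3, each $t_\sigma$ has length $\delta$ and
  $\dom(d)\subseteq A^{<\delta}$. Step~2 gives the rest of (a), plainness gives
  (b), and Step~1 gives (c) and (d).
\end{proof}

\section{Shrinking to a perfect subtree}

The sequences $t_\sigma$ and their extensions have no colors yet. We use this
freedom to make the generic filter follow a branch of any prescribed perfect
tree.

\begin{Lem}\label{lem:steer}
  In the situation of Lemma~\ref{lem:tree}, let $T\subseteq2^{<\omega}$ be a
  perfect tree. Then some $q\leq p$ forces that there is a branch $x$ of $T$
  such that $t_{x\res n}\subseteq\eta_n$ and $p_{x\res n}\in G$ for all $n$.
\end{Lem}

The idea is to describe $x$ by a subset of $\omega$, and to let $\eta_n$ spell
out a part of this set on the interval $[\delta,\delta+\omega)$. The sequence
$\eta_{n+1}$ runs one step ahead, so it can code $\eta_n$. It also contains
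infinitely many new bits, so we can give it the right color at $\delta+\omega$.

\begin{proof}
  For $z\subseteq\omega$, let $h(z)$ be the branch of $T$ that turns right at
  its $j$-th splitting node iff $j\in z$ (counting from $0$). Let $\ell(m)$ be
  the least number of splitting nodes strictly below a node of $T\cap2^m$. Then
  $\ell(m)\to\infty$, and
  \begin{equation}\label{eq:h}
    z\cap m\text{ determines }h(z)\res m,\qquad
    h(z)\res m\text{ determines }z\cap\ell(m).
  \end{equation}
  Fix sets $\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq\omega$ such that
  $n\subseteq I_n$ and $I_{n+1}\setminus I_n$ is infinite for all $n$. For
  $z\subseteq I_n$ set
  \[
    u_n(z)=t_{h(z)\res n}\cat\langle z\cap\ell(n+k):k<\omega\rangle
    \ \in A^{\delta+\omega}.
  \]
  Each $u_n$ is injective, since $\ell(m)\to\infty$.

  \emph{Step 1: The coloring.} Extend $d$ to $e$ as follows. For $n<\omega$,
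  $\sigma\in T\cap2^{n+1}$ and finite sets $a_0,\dots,a_k\subseteq\omega$, put
  \begin{align*}
    e(t_\sigma)&=z\cap\ell(n)\cap I_n
       \quad\text{for any $z$ with }\sigma\subseteq h(z),\\
    e(t_\sigma\cat\langle a_0,\dots,a_k\rangle)&=a_k\cap I_n.
  \end{align*}
  This is well defined by \eqref{eq:h} and (a). We have added countably many
  values, so $e\in C$. For all $z\subseteq I_{n+1}$ we get
  \begin{equation}\label{eq:code}
    e(u_{n+1}(z)\res\alpha)=u_n(z\cap I_n)(\alpha)
    \qquad(0<\alpha<\delta+\omega).
  \end{equation}
  For $\alpha<\delta$ this is (b), because $n\subseteq I_n$ implies
  $h(z)\res n=h(z\cap I_n)\res n$. For $\alpha=\delta+k$, both sides are
  $z\cap\ell(n+k)\cap I_n$.

  \emph{Step 2: The condition.} We define $q=(e,q(0),q(1),\dots)$ by
  $q(n)=u_n(z_n)$, where $z_n$ is a $P_n$-name for a subset of $I_n$. Start with
  $z_0=\emptyset$. Given $q\res(n+1)$, work in a $P_{n+1}$-extension with
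  $q\res(n+1)\in G_{n+1}$. There $e\subseteq c$ and $u_n(z_n)\subseteq\eta_n$.
  No reals have been added, so
  \[
    \{u_{n+1}(z):\ z\subseteq I_{n+1},\ z\cap I_n=z_n\}
  \]
  is an uncountable set in $V$. By Lemma~\ref{lem:color} we can choose
  $z_{n+1}\subseteq I_{n+1}$ with
  \[
    z_{n+1}\cap I_n=z_n\quad\text{and}\quad
    c(u_{n+1}(z_{n+1}))=\eta_n(\delta+\omega).
  \]
  Together with \eqref{eq:code}, this says that $u_{n+1}(z_{n+1})\in Q_{n+1}$.
  So $q\in P_\omega$.

  \emph{Step 3: The branch.} Let $\sigma_n$ be the $P_n$-name $h(z_n)\res n$.
  By \eqref{eq:h}, $q$ forces that the $\sigma_n$ are the initial segments of a
  branch $x$ of $T$, and that $t_{\sigma_n}\subseteq q(n)\subseteq\eta_n$.

  Assume that $q\res n\in G_n$. Then (d) gives $p_{\sigma_n}\res n\in G_n$ and
  $p_{\sigma_n}(n)\subseteq q(n)$. By (c), $p_{\sigma_n}\leq p_{\sigma_m}$ for
  $m\leq n$. Therefore
  \begin{equation}\label{eq:below}
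    q\res n\Vdash p_{\sigma_m}(n)\subseteq q(n)\qquad(m\leq n).
  \end{equation}
  Since $e\supseteq d$, the case $m=0$ shows that $q\leq p_\emptyset\leq p$.

  Finally, let $q\in G$ and let $\sigma$ be the value of $\sigma_m$. We have
  just seen that $p_\sigma\res m\in G_m$. Pick $q'\leq q$ in $G$ such that
  $q'\res m$ is below $p_\sigma\res m$ and forces $\sigma_m=\sigma$. Then
  \eqref{eq:below} gives $q'\leq p_\sigma$, so $p_\sigma\in G$.
\end{proof}

\section{The Sacks real and the quotient forcing}

Let $s$ be the $P_\omega$-name for $(\eta_n(0))_{n<\omega}\in X$.

\begin{Lem}\label{lem:final}
  Let $p\in P_\omega$, let $E\subseteq S$ be dense, and let $\tau$ be a
  $P_\omega$-name for an $\omega$-sequence of ordinals. Then there are
  $q\leq p$ and $K\in E$ such that $q$ forces $s\in K$ and $\tau\in V[s]$.
\end{Lem}

\begin{proof}
  Apply Lemma~\ref{lem:tree}, with $D_n$ the set of conditions that decide
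  $\tau(n)$. Define the continuous function $f:2^\omega\to X$ by
  \[
    f(x)=(t_{x\res n}(0))_{n<\omega}.
  \]
  For any $x\in2^\omega$, in $V$ or in an extension, (b) shows that the
  sequences $w_n=t_{x\res n}$ satisfy
  \begin{equation}\label{eq:decode}
    w_n(0)=f(x)(n),\qquad
    w_n(\alpha)=d(w_{n+1}\res\alpha)\quad(0<\alpha<\delta).
  \end{equation}
  This is a recursion on $\alpha$, simultaneous in $n$, that computes
  $(w_n)_{n<\omega}$ from $f(x)$ and $d$. By (a), $w_n$ determines $x\res n$.
  So $f$ is injective, and $x\in V[f(x)]$.

  In particular the range of $f$ is perfect, so it contains some $K\in E$. Let
  $T$ be the perfect tree whose set of branches is $f^{-1}[K]$, and let $q$ be
  given by Lemma~\ref{lem:steer}. Assume that $q\in G$, and let $x$ be the
  branch provided by that lemma. Then $s=f(x)\in K$, and $x\in V[s]$. Since
  $p_{x\res n}\in G$, the ordinal $\tau(n)$ is the one decided by
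  $p_{x\res n}$. Hence $\tau\in V[x]\subseteq V[s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first iterand $C$ is $\sigma$-closed, and the others are forced to be
  proper and NNR by Lemma~\ref{lem:proper}. By Lemmas~\ref{lem:final}
  and~\ref{lem:sacks}, $s$ is a Sacks real over $V$, and $P_\omega$ is
  equivalent to some $S\ast P'$ with intermediate extension $V[s]$. By
  Lemma~\ref{lem:final} again, every $\omega$-sequence of ordinals in $V[G]$
  already lies in $V[s]$. So $P'$ is forced to be NNR.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DJ}
K.~J. Devlin and H.~Johnsbr{\aa}ten,
\emph{The Souslin problem},
Lecture Notes in Mathematics 405, Springer, 1974.

\bibitem{DS}
K.~J. Devlin and S.~Shelah,
\emph{A weak version of $\diamondsuit$ which follows from
$2^{\aleph_0}<2^{\aleph_1}$},
Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{HK}
J.~E. Hart and K.~Kunen,
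\emph{Inverse limits and function algebras},
arXiv:math/0504214.

\bibitem{KS}
J.~Kellner and S.~Shelah,
\emph{A Sacks real out of nowhere},
J. Symbolic Logic \textbf{75} (2010), 51--76; arXiv:math/0703302.

\bibitem{Sh}
S.~Shelah,
\emph{Proper and improper forcing}, second edition,
Perspectives in Mathematical Logic, Springer, 1998.

\end{thebibliography}

\end{document}
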